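# Compact Hilbert complexes and Korn inequalities on domains: an algebraic classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** A complex of homogeneous constant-coefficient differential operators has the compactness property on all bounded Lipschitz domains, with all mixed boundary conditions, if and only if its symbol sequence is exact at every nonzero complex frequency. For such complexes we prove regular decompositions and compute the cohomology. These results also hold on weakly Lipschitz domains and on fractal domains such as quasiballs. We then characterize the operators that have closed range between Sobolev spaces with no, full, or mixed boundary conditions. In particular, we determine which operators satisfy Korn's inequality modulo their kernel on a bounded $C^1$ domain.

## 1. Introduction

Pauly and Zulehner [PZ1] proved that the Gradgrad and divDiv complexes on a bounded strong Lipschitz domain in $\mathbb R^3$ share the main analytic properties of the de Rham complex: compact embeddings, closed ranges, regular decompositions and finite-dimensional cohomology. We determine which complexes have these properties.

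### 1.1. Previous results

For the de Rham complex, compactness goes back to Weck [We] and Picard [Pi]. It is known on weakly Lipschitz domains with mixed boundary conditions [BPS]. Regular potentials of all Sobolev orders on strong Lipschitz domains are constructed in [CM]; see also [Li].

The elasticity complex is treated in [PZ2]. Arnold–Hu [AH] and Čap–Hu [CH] treat the complexes obtained by the BGG construction. Pauly–Schomburg [PS] allow mixed boundary conditions for the elasticity and biharmonic complexes. These works assume a strong Lipschitz boundary. For general operators of constant rank over $\mathbb C$, Gmeineder and Schiffer [GS] proved a Poincaré lemma in dimension two, and Schiffer [Sc] proved related coercive inequalities.

For a single operator $A$ of order $k$, the basic closed range estimate is
$$\inf_{v\in L^p(\Omega),\ Av=0}\|u-v\|_{W^{k,p}(\Omega)}\le C\|Au\|_{L^p(\Omega)}\qquad(u,\,Au\in L^p(\Omega)).\tag{K}$$
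Its analogue on $\mathbb R^n$ holds exactly when $A$ has constant rank over $\mathbb R$; see [GR]. On domains, (K) is known for $\mathbb C$-elliptic operators [Sm, DG] and for operators of maximal rank [AR]. Arroyo-Rabasa [AR] records as open whether constant rank over $\mathbb R$ suffices.

### 1.2. Setting

Let $n\ge2$ and $1<p<\infty$. Functions are complex and vector valued; we suppress the number of components. The ring $S=\mathbb C[\zeta_1,\dots,\zeta_n]$ acts on distributions by $\zeta_j=\partial_j$.

An *operator of order* $k\ge1$ is a matrix $A$ over $S$ whose entries are homogeneous of degree $k$. The zero matrix is allowed. A polynomial matrix has *constant rank over* $\mathbb K$ if its rank is constant on $\mathbb K^n\setminus0$. A pair $(A,B)$ is *$\mathbb C$-exact* if
$$\operatorname{im}A(\zeta)=\ker B(\zeta)\qquad\text{for all }\zeta\in\mathbb C^n\setminus0.$$

An embedding $G$ is *quasisymmetric* if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
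$$|x-y|\le\lambda|x-z|\quad\Longrightarrow\quad|G(x)-G(y)|\le\eta(\lambda)|G(x)-G(z)|.$$
Its inverse is then quasisymmetric too. Bi-Lipschitz maps are examples.

Let $\Omega\subset\mathbb R^n$ be bounded and open, let $\Gamma\subset\partial\Omega$ be closed, and put $\Gamma'=\overline{\partial\Omega\setminus\Gamma}$. We call $(\Omega,\Gamma)$ *admissible* if every point of $\overline\Omega$ has an open neighbourhood $O$ and a quasisymmetric homeomorphism $G$ of $O$ onto a ball such that, within $O$,
$$\Omega=\{G_1>0,\ G_2<0\},\qquad\Gamma=\{G_1\ge0,\ G_2=0\},\qquad\Gamma'=\{G_1=0,\ G_2\le0\}.$$
The ball may have any centre, so $\Gamma=\emptyset$ and $\Gamma=\partial\Omega$ are allowed. The pair $(\Omega,\Gamma')$ is then admissible too.

Weakly Lipschitz domains with a weakly Lipschitz boundary partition are admissible. So are their images under quasiconformal maps of $\mathbb R^n$, for example the Koch snowflake.

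Let $\mathcal D_\Gamma$ be the space of restrictions to $\Omega$ of functions in $C_c^\infty(\mathbb R^n\setminus\Gamma)$. For integers $s\ge0$, let $W^{s,p}_\Gamma$ be its closure in $W^{s,p}(\Omega)$, and let $W^{-s,p}_\Gamma$ be the dual of $W^{s,p'}_{\Gamma'}$. We write $W^s=W^{s,p}_\Gamma$, with norm $\|\cdot\|_s$, and $W^{-\infty}=\bigcup_sW^s$.

Finally, $A_\Gamma$ denotes the closure in $L^2(\Omega)$ of $A|_{\mathcal D_\Gamma}$, and $A_\Gamma^*$ is its Hilbert space adjoint.

### 1.3. New results

**Theorem 1 (compactness).** *Let $A,B$ be operators with $BA=0$. The following are equivalent.*

- (a) *$(A,B)$ is $\mathbb C$-exact.*
- (b) *For every admissible pair, the embedding $D(B_\Gamma)\cap D(A_\Gamma^*)\hookrightarrow L^2(\Omega)$ is compact.*
- (c) *The space $\ker B_\Gamma/\operatorname{ran}A_\Gamma$ is finite-dimensional whenever $\Omega$ is a rectangular box and $\Gamma$ is a possibly empty union of pairs of opposite faces.*

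**Theorem 2 (structure).** *Let $(A,B)$ be $\mathbb C$-exact, with orders $k,l$, and let $(\Omega,\Gamma)$ be admissible. For $s\in\mathbb Z$ put $Z^s=\{f\in W^s:Bf=0\}$.*

- (i) *If $s'>s$, $f\in W^s$ and $Bf\in W^{s'-l}$, then $f=Au+g$ with $u\in W^{s+k}$, $g\in W^{s'}$ and*
$$\|u\|_{s+k}+\|g\|_{s'}\le C(\|f\|_s+\|Bf\|_{s'-l}).$$
- (ii) *$AW^{s+k}$ is closed and has finite codimension in $Z^s$. Moreover, $AW^{-\infty}\cap W^s=AW^{s+k}$.*
- (iii) *For $p=2$ we have $D(B_\Gamma)=W^l+AW^k$, $\ker B_\Gamma=Z^0$ and $\operatorname{ran}A_\Gamma=AW^k$. Also $A_\Gamma^*=(A^*)_{\Gamma'}$, where $A^*$ is the formal adjoint.*
- (iv) *The pair extends to a finite complex $E$ of polynomial matrices $\cdots\to E^{-1}\xrightarrow{A}E^0\xrightarrow{B}E^1\to\cdots$ that is exact at every $\zeta\ne0$. For any such $E$,*
$$Z^s/AW^{s+k}\cong\bigoplus_{j\ge0}H^j(\overline\Omega,\Gamma;\mathbb C)\otimes H^{-j}(E\otimes_S\mathcal P),$$
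*where $E\otimes_S\mathcal P$ is the complex acting on polynomial fields.*

For an operator $A$, let the rows of $A^+$ generate the module of polynomial rows $b$ with $bA=0$. Let the columns of $A^-$ generate the module of polynomial columns $a$ with $Aa=0$. These are the compatibility matrix and the potential matrix of $A$. Their pointwise ranks do not depend on the generators. Consider two conditions:

- **(N)** $A$ has constant rank over $\mathbb R$, and $A^+$ has constant rank over $\mathbb C$.
- **(D)** $A$ has constant rank over $\mathbb R$, and $A^-$ has constant rank over $\mathbb C$.

**Theorem 3 (closed range).** *Let $A$ have order $k$. Fix $s\in\mathbb Z$ and $p$, and consider $A:W^{s+k,p}_\Gamma\to W^{s,p}_\Gamma$.*

- (i) *Let $\Gamma=\emptyset$. If (N) holds, the range is closed on every admissible domain. If the range is closed on one bounded $C^1$ domain, then (N) holds. Both statements remain true with (K) in place of closed range.*
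- (ii) *For $\Gamma=\partial\Omega$, the two closed range statements hold with (D) in place of (N).*
- (iii) *The range is closed for all admissible pairs if and only if $A$ has constant rank over $\mathbb C$. It suffices to test the unit ball, with $\Gamma$ empty, the whole sphere, or an arbitrary hemisphere.*

### 1.4. Consequences and scope

**The question in [AR].** The operator $A=(\partial_1+i\partial_2,\ \partial_3)^\top$ on $\mathbb R^3$ is elliptic. However, $A^+=(-\zeta_3,\ \zeta_1+i\zeta_2)$ vanishes at $(1,i,0)$. So (K) fails on every bounded $C^1$ domain, and constant rank over $\mathbb R$ does not suffice. On the other hand, $\operatorname{curl}\operatorname{curl}$ has $A^+=\operatorname{div}$ and $A^-=\operatorname{grad}$. It satisfies (N) and (D), although it has neither maximal rank nor constant rank over $\mathbb C$.

**The complexes of [PZ1].** The Gradgrad complex is $\mathbb C$-exact. Indeed, a symmetric matrix whose rows are parallel to $\zeta$ is a multiple of $\zeta\zeta^\top$, the map $X\mapsto X\zeta$ is onto on trace-free matrices, and the dimensions are $1,6,8,3$. Its polynomial cohomology consists of the affine functions [AH]. So it is compact on every admissible pair, and its $j$-th cohomology has dimension $4\dim H^j(\overline\Omega,\Gamma)$. To my knowledge this is new for weakly Lipschitz domains. On general quasiballs in $\mathbb R^3$, compactness appears to be new even for Maxwell's equations.

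**Scope.** The converse in Theorem 1 needs more than one boundary condition. For example, $(A,B)=(\Delta,0)$ is compact for $\Gamma=\emptyset$ but is not $\mathbb C$-exact.

Standard commutative algebra is used as in [Ei].

## 2. The spaces $W^s$

If $u\in\mathcal D_\Gamma$, its zero extension $1_\Omega u$ is smooth on $\mathbb R^n\setminus\Gamma'$. We regard every $W^s$ as a space of distributions on $\mathbb R^n\setminus\Gamma'$ that vanish outside $\overline\Omega$. For $s\ge0$ we use zero extension, and for $s<0$ the pairing with $\mathcal D_{\Gamma'}$. **All derivatives are taken in this sense.** Thus an equation such as $Bf=0$ includes the weak boundary condition on $\Gamma$.

The maps $\partial_j:W^{s+1}\to W^s$ are bounded, by density for $s\ge0$ and by duality for $s<0$. Multiplication by a smooth function preserves $W^s$.

In a chart, put $U=O\cap\{G_1>0\}$. This set contains $\Omega\cap O$ and misses $\Gamma'$. It is a quasisymmetric image of a bounded convex domain, so it is a bounded uniform domain [Vä]. By Jones' theorem [Jo], there is a bounded extension operator $W^{s,p}(U)\to W^{s,p}(\mathbb R^n)$ for each integer $s\ge0$. This has three consequences.

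1. If $f\in W^s$ with $s\ge0$, then $(1_\Omega f)|_U$ has an extension in $W^{s,p}(\mathbb R^n)$ of norm at most $C\|f\|_s$.
2. Each inclusion $W^{s+1}\subset W^s$ is compact, by Rellich's theorem and duality.
3. If $\Gamma=\emptyset$, then $U=\Omega\cap O$, and $W^s$ is the space of restrictions of $W^{s,p}(\mathbb R^n)$. For $s\ge0$ use a partition of unity. For $s<0$ write elements as sums of derivatives of $L^p$ functions.

## 3. The de Rham complex on admissible pairs

**Proposition 4.** *Let $s\in\mathbb Z$. Every differential form $f\in W^s$ with $df\in W^s$ can be written as $f=du+g$ with $u,g\in W^{s+1}$.*

The charts do not preserve Sobolev spaces. We use them only to construct a smooth deformation.

**Lemma 5.** *Let $(O,G)$ be a chart at $x_0$. There are a neighbourhood $O'\Subset O$ of $x_0$, constants $c,t_0\in(0,1)$, and a smooth map $V:\mathbb R^n\times(0,t_0]\to\mathbb R^n$ such that*
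$$|\partial^\alpha_{x,t}V|\le C_\alpha t^{1-|\alpha|}\qquad\text{for all }\alpha,\tag{1}$$
*with the following property. For $x\in O'$, the closed ball $\mathcal B(x,t)$ of centre $x+V(x,t)$ and radius $ct$ satisfies*
$$\mathcal B(x,t)\subset\{y\in O:\ G_1(y)>G_1(x),\ G_2(y)>G_2(x)\}.\tag{2}$$

*Proof.* Let $\eta$ serve for both $G$ and $G^{-1}$, and put $e=(e_1+e_2)/\sqrt2$. For $x$ near $x_0$ and small $t$, define
$$\theta=|G(x+te_1)-G(x)|,\qquad h=h(x,t)=G^{-1}(G(x)+\theta e).$$
Quasisymmetry gives $t/\eta(1)\le|h-x|\le\eta(1)t$. If $|y-h|\le2ct$ and $c$ is small, then
$$|G(y)-G(h)|\le\eta(2c\eta(1))\,\theta\le\theta/2.$$
Hence $G_j(y)>G_j(x)$ for $j=1,2$.

Suppose $|x'-x|+|t'-t|\le\delta t$, and let $h'=h(x',t')$. Both $|G(x')-G(x)|$ and $|G(x'+t'e_1)-G(x+te_1)|$ are at most $\eta(\delta)\theta$. So $|G(h')-G(h)|\le3\eta(\delta)\theta$, and
$$|h'-h|\le\eta(3\eta(\delta))\,\eta(1)\,t.$$
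Put $Y(x,t)=h(x,t)-x$. Fix $\delta<1/2$ so small that $|Y(x',t')-Y(x,t)|\le ct$ for all such $(x',t')$.

Let $\omega$ be a smooth probability density supported in $\{|a|+|b|\le1\}\subset\mathbb R^n\times\mathbb R$. Let $\chi_0$ be a cutoff supported near $x_0$ and equal to $1$ on a neighbourhood $O'$. Set
$$V(x,t)=\chi_0(x)\int Y(x+\delta ta,\ t+\delta tb)\,\omega(a,b)\,da\,db.$$
After a change of variables, derivatives fall on the smooth factors. Since $|Y|\le Ct$, this gives (1). On $O'$ we have $|x+V-h|\le ct$, which gives (2). ∎

*Proof of Proposition 4.*

**Step 1: a homotopy that reproduces polynomials.** The average over $\lambda$ below follows Stein's extension operator and its version for forms in [HLZ].

Fix a large integer $N$. Choose $\rho\in C_c^\infty(\{|z|<c/4\})$ with integral $1$. Choose $\psi\in C_c^\infty(\mathbb R)$, supported close to $1$, with
$$\int\psi=1,\qquad\int\lambda^j\psi(\lambda)\,d\lambda=0\quad(1\le j\le N+n).$$
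Put $\Phi_{\lambda,z}(x,t)=x+\lambda(V(x,t)+tz)$. If the support of $\psi$ is small enough, this point lies in $\mathcal B(x,t)$. Define operators $J_t,K_t$ on forms on $\mathbb R^n$ by
$$\iint\Phi_{\lambda,z}^*f\;\psi(\lambda)\rho(z)\,d\lambda\,dz=J_tf+dt\wedge K_tf.$$
Since pullback commutes with $d$,
$$dJ_t=J_td,\qquad\partial_tJ_t=dK_t+K_td.\tag{3}$$

Suppose $f$ has polynomial coefficients of degree at most $N$. Then $\Phi_{\lambda,z}^*f$ is a polynomial in $\lambda$ of degree at most $N+n$, with value $f$ at $\lambda=0$. Therefore
$$J_tf=f,\qquad K_tf=0.\tag{4}$$

**Step 2: estimates on $\mathbb R^n$.** Substitute $w=\lambda(V/t+z)$ for $z$. By (1),
$$K_tf(x)=\int\kappa_t(x,w)f(x+tw)\,dw,\qquad|\partial_x^\alpha\partial_w^\beta\kappa_t|\le C_{\alpha\beta}t^{-|\alpha|}.$$
The kernel vanishes unless $x+tw\in\mathcal B(x,t)$, so $w$ stays bounded. The operator $J_t$ has a kernel with the same properties. Hence both families are uniformly bounded on $L^p$, and (3) extends to distributions. Since $J_t$ reproduces constants, $J_tf\to f$ in $L^p$ as $t\to0$.

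By (4), the $w$-moments of $\kappa_t$ of order at most $N$ vanish, and so do those of $\partial_x^\alpha\kappa_t$. The symbol of $K_t$ is $a_t(x,\xi)=\int\kappa_t(x,w)e^{itw\cdot\xi}dw$. Use Taylor's formula for $t|\xi|\le1$ and integration by parts for $t|\xi|\ge1$. For $|\alpha|,|\beta|\le N$ and every $L$, this gives
$$|\partial_x^\alpha\partial_\xi^\beta a_t|\le C\,t^{|\beta|-|\alpha|}\,(t\langle\xi\rangle)^{N+1-|\beta|}\,(1+t\langle\xi\rangle)^{-L}.$$
The integral of the right side over $t>0$ is at most $C\langle\xi\rangle^{-1+|\alpha|-|\beta|}$.

We now use the Stein–Meyer theorem ([Me]; [Ta, Ch. 13, §9]). It says that an operator with symbol in $S^{-1}_{1,1}$ maps $W^{s,p}(\mathbb R^n)$ to $W^{s+1,p}(\mathbb R^n)$ for every integer $s\ge0$. Its norm is controlled by finitely many symbol seminorms, whose number depends only on $n,s,p$.

Given $m$, we can therefore choose $N$ so that
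$$T_\varepsilon=-\int_\varepsilon^{t_0}K_t\,dt:\ W^{s,p}(\mathbb R^n)\to W^{s+1,p}(\mathbb R^n)$$
is bounded uniformly in $\varepsilon$ for $0\le s\le m$. As $\varepsilon\to0$, it converges in the $L^p$ operator norm to an operator $T$.

**Step 3: the case $s\ge0$.** Apply these operators to zero extensions. Let $f\in W^s$ and $\chi\in C_c^\infty(O')$.

For $x\in\overline\Omega\cap O'$, (2) gives $\mathcal B(x,t)\subset U$. So $T_\varepsilon f$ on $\Omega\cap O'$ is unchanged if we use a Jones extension of $(1_\Omega f)|_U$ instead. Thus
$$\|\chi T_\varepsilon f\|_{W^{s+1,p}(\Omega)}\le C\|f\|_s.$$

For $x\in\Gamma\cap O'$, the balls $\mathcal B(x,t)$ with $\varepsilon\le t\le t_0$ lie in a compact subset of $O\cap\{G_2>0\}$, where $1_\Omega f=0$. So the smooth forms $T_\varepsilon f$ and $J_{t_0}f$ vanish near $x$. Hence $\chi T_\varepsilon f$ and $\chi J_{t_0}f$ belong to $\mathcal D_\Gamma$. Passing to a weak limit shows that $\chi T:W^s\to W^{s+1}$ is bounded. So is $\chi J_{t_0}$, since its kernel is smooth.

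Now suppose also that $df\in W^s$. On $U$, zero extension commutes with $d$. Integrating (3) gives
$$f=dTf+T\,df+J_{t_0}f\qquad\text{on }\Omega\cap O'.\tag{5}$$
Cover $\overline\Omega$ by finitely many sets $O_i'$, with a subordinate partition of unity $\chi_i$. Then $f=du+g$, where
$$u=\sum_i\chi_iT_if,\qquad g=\sum_i\big(\chi_iT_i\,df+\chi_iJ_{i,t_0}f-d\chi_i\wedge T_if\big).$$
The same formulas serve for all $0\le s\le m$, and $\|u\|_{s+1}+\|g\|_{s+1}\le C(\|f\|_s+\|df\|_s)$.

**Step 4: the case $s=-m-1<0$.** Put $X^j=W^{j,p'}_{\Gamma'}$, and pair forms of complementary degree by the wedge product. Let $\phi\in\mathcal D_{\Gamma'}$. Apply Step 3 to $(\Omega,\Gamma')$ at orders $m$ and $m+1$ simultaneously. It gives $\phi=d\alpha+\beta$ with $\alpha,\beta\in X^{m+2}$ and
$$\|\alpha\|_{X^{m+1}}+\|\beta\|_{X^{m+1}}\le C(\|\phi\|_{X^m}+\|d\phi\|_{X^m}).$$
Since $f$ and $df$ are bounded functionals on $X^{m+1}$,
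$$|\langle f,\phi\rangle|\le|\langle df,\alpha\rangle|+|\langle f,\beta\rangle|\le C_f(\|\phi\|_{X^m}+\|d\phi\|_{X^m}).$$
By Hahn–Banach, $\langle f,\phi\rangle=\langle g,\phi\rangle+\langle u,d\phi\rangle$ for some $u,g\in(X^m)'=W^{s+1}$. Thus $f=g\pm du$. ∎

## 4. Proof of Theorem 2

### 4.1. Algebra

Let $R_\zeta$ be the local ring of $S$ at $\zeta$. A polynomial matrix attains its maximal rank at $\zeta$ if and only if its cokernel is free over $R_\zeta$. In that case it is equivalent over $R_\zeta$ to a block matrix $I\oplus0$. At points where $A$ has maximal rank, therefore,
$$\operatorname{im}A(\zeta)=\ker A^+(\zeta),\qquad\operatorname{im}A^-(\zeta)=\ker A(\zeta).\tag{6}$$

We may take homogeneous generators in the definition of $A^\pm$. Replace each generator by its products with all monomials of a suitable degree. This makes $A^\pm$ operators in our sense, and does not change the generated modules over any $R_\zeta$ with $\zeta\ne0$. We use these operators from now on.

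If $(A,B)$ is $\mathbb C$-exact, the ranks of $A(\zeta)$ and $B(\zeta)$ are lower semicontinuous with constant sum on $\mathbb C^n\setminus0$. So both are constant, and $(A^-,A)$ is $\mathbb C$-exact too.

To construct $E$, use Hilbert's syzygy theorem. Continue $A$ to the left by a finite free resolution of $\operatorname{coker}A$. Continue $B$ to the right by the transpose of a finite free resolution of $\operatorname{coker}B^\top$. Both resolutions split over $R_\zeta$ for $\zeta\ne0$, so $E$ is exact at every such point.

By Nakayama's lemma, any $E$ as in Theorem 2(iv) is exact over $R_\zeta$ for $\zeta\neq0$. Hence each $H^j(E)$ has a finite filtration with quotients $\mathbb C=S/(\zeta_1,\dots,\zeta_n)$.

Call an $S$-module $Q$ *acyclic* if $Q\otimes\Lambda^\bullet\mathbb C^n$, with differential $d=\sum_j\zeta_j\,dx_j\wedge$, is exact in all degrees. The next lemma transfers results from the de Rham complex, as the BGG construction does in [AH].

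**Lemma 6.** *If $Q$ is acyclic, then $E\otimes_SQ$ is exact.*

*Proof.* The Koszul complex resolves $\mathbb C$, so acyclicity means that $\operatorname{Tor}_i(\mathbb C,Q)=0$ for all $i\ge0$. Hence $\operatorname{Tor}_i(H^j(E),Q)=0$ for all $i,j$.

Let $I^j\subset E^j$ be the image of the differential, and put $C^j=E^j/I^j$. There are exact sequences
$$0\to H^j(E)\to C^j\to I^{j+1}\to0,\qquad0\to I^{j+1}\to E^{j+1}\to C^{j+1}\to0.$$
They give $\operatorname{Tor}_i(C^j,Q)\cong\operatorname{Tor}_{i+1}(C^{j+1},Q)$ for $i\ge1$. These groups vanish, because $C^j=0$ for large $j$. So $C^j\otimes Q\cong I^{j+1}\otimes Q$ injects into $E^{j+1}\otimes Q$. This is exactness at $E^j\otimes Q$. ∎

### 4.2. Parts (i)–(iii)

Consider the $S$-module
$$Q=\bigoplus_{s\in\mathbb Z}W^s/W^{s+1}.$$
Proposition 4 says precisely that $Q$ is acyclic. By Lemma 6, every $f\in W^s$ with $Bf\in W^{s-l+1}$ can be written as $Au+g$ with $u\in W^{s+k}$ and $g\in W^{s+1}$. Since $Bg=Bf$, we can iterate. This gives the decomposition in (i), and the open mapping theorem gives the estimate.

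By (i), the map $(u,g)\mapsto Au+g$ from $W^{s+k}\times Z^{s+1}$ to $Z^s$ is onto. The map $(u,g)\mapsto Au$ is a compact perturbation of it, so it has closed range of finite codimension. If $u\in W^{-\infty}$ and $Au\in W^s$, then (i) for $(A^-,A)$ gives $u=A^-v+u'$ with $u'\in W^{s+k}$. This proves (ii).

Let $p=2$. Approximation and (i) give
$$D(B_\Gamma)\subset\{f\in W^0:Bf\in W^0\}\subset W^l+AW^k\subset D(B_\Gamma).$$
Together with (ii), this identifies $D(B_\Gamma)$, $\ker B_\Gamma$ and $\operatorname{ran}A_\Gamma$. The second space in the chain is by definition the domain of the adjoint of $(B^*)_{\Gamma'}$. So $B_\Gamma$ is that adjoint. Apply this conclusion to the $\mathbb C$-exact pair $(B^*,A^*)$ on $(\Omega,\Gamma')$ to get $A_\Gamma^*=(A^*)_{\Gamma'}$. This proves (iii).

### 4.3. Part (iv)

By (i) and (ii), $Z^s/AW^{s+k}\cong H^0(E\otimes W^{-\infty})$.

For open $O\subset\mathbb R^n$, let $\mathscr W(O)$ consist of the distributions $u$ on $O\setminus\Gamma'$ with $\chi u\in W^{-\infty}$ for all $\chi\in C_c^\infty(O)$. This is a fine sheaf with global sections $W^{-\infty}$. Let $\mathscr P$ be the constant sheaf with stalk $\mathcal P$ on $\overline\Omega\setminus\Gamma$, extended by zero. Multiplication by $1_\Omega$ embeds $\mathscr P$ in $\mathscr W$, compatibly with derivatives.

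We claim that $\mathscr P_{x_0}\to\mathscr W_{x_0}$ induces an isomorphism on de Rham cohomology at each $x_0\in\overline\Omega$. Take a germ of a closed form. Alternately multiply by a cutoff and apply Proposition 4. Modulo exact germs, we get a representative $f\in W^0$ with $df\in W^0$ and $df=0$ near $x_0$.

Use (5) with $t_0$ small. Near $x_0$ we have $T\,df=0$. The form $J_{t_0}f$ is smooth and closed on a full neighbourhood of $x_0$ in $\mathbb R^n$, because $\mathcal B(x_0,t_0)$ is a compact subset of $U$ close to $x_0$. It vanishes near $x_0$ if $x_0\in\Gamma$. By the classical Poincaré lemma, the germ is exact in positive degree. In degree zero it is a constant, which is zero if $x_0\in\Gamma$. The polynomial Poincaré lemma now proves the claim.

Thus all stalks of $\mathscr W/\mathscr P$ are acyclic. By Lemma 6, $E\otimes\mathscr P\to E\otimes\mathscr W$ is a quasi-isomorphism. The hypercohomology of the second complex is $H^\bullet(E\otimes W^{-\infty})$, because $\mathscr W$ is fine.

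The complex of vector spaces $E\otimes\mathcal P$ is homotopy equivalent to its cohomology with zero differential. So the hypercohomology of $E\otimes\mathscr P$ in degree zero is $\bigoplus_jH^j(\overline\Omega,\Gamma;\mathbb C)\otimes H^{-j}(E\otimes\mathcal P)$. ∎

## 5. Proof of Theorem 1

**(a) ⇒ (b).** We use the usual argument [PZ1, AH]. Let $(f_i)$ be bounded in $D(B_\Gamma)\cap D(A_\Gamma^*)$. By Theorem 2, $f_i=g_i+Au_i$ with $(g_i,u_i)$ bounded in $W^l\times W^k$. Along a subsequence, $g_i$ and $u_i$ converge in $L^2$. Then
$$\|f_i-f_j\|^2=(f_i-f_j,\ g_i-g_j)+(A_\Gamma^*(f_i-f_j),\ u_i-u_j)\to0.$$

**(b) ⇒ (c).** Compactness implies that $\operatorname{ran}A_\Gamma$ is closed and that $\ker B_\Gamma\cap\ker A_\Gamma^*$ is finite-dimensional [PZ1, §2.1].

**(c) ⇒ (a).** We start with a plane wave annihilated by $B$. We remove it, modulo the range of $A$, near the vertices of the unit grid, then near the edges, and so on.

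*Geometry.* Put $\varepsilon_i=8^{-i}/2$ and
$$N_i(\varepsilon)=\{x:\ \operatorname{dist}(x_j,\mathbb Z)<\varepsilon\text{ for at least }n-i\text{ indices }j\}.$$
Thus $N_{-1}=\emptyset$ and $N_n=\mathbb R^n$. For $I\subset\{1,\dots,n\}$ with $|I|=i$, let
$$\Omega_I=\{x:\ \varepsilon_i/2<x_j<1-\varepsilon_i/2\ \ (j\in I),\quad|x_j|<\varepsilon_i/4\ \ (j\notin I)\}.$$
Let $\Gamma_I$ be the union of the closed faces normal to the $e_j$ with $j\in I$. For $|I|=i$ and $m\in\mathbb Z^n$, the definitions give:

1. The boxes $\Omega_I+m$ have pairwise disjoint closures.
2. $\Gamma_I\subset N_{i-1}(\varepsilon_i)$.
3. $N_i(\varepsilon_i/4)$ misses every $\Gamma_I'+m$. It is covered by $N_{i-1}(\varepsilon_i)$ and the boxes $\Omega_I+m$.

*An annihilating polynomial.* Let $Z_I=\{f\in\mathcal D_{\Gamma_I}:Bf=0\}$. Let $Z_I^0$ consist of those $f\in Z_I$ for which there is a distribution $u$ on $\mathbb R^n$, supported in $\overline{\Omega_I}$, with $Au=1_{\Omega_I}f$ off $\Gamma_I'$. Both spaces are $S$-modules. Since $Z_I^0\supset Z_I\cap\operatorname{ran}A_{\Gamma_I}$, hypothesis (c) shows that $Z_I/Z_I^0$ is finite-dimensional.

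Fix $\zeta\ne0$, say with $\zeta_1\ne0$. There is a nonzero polynomial $q$ in one variable with $q(\partial_1)Z_I\subset Z_I^0$ for all $I$. Exactness at $\zeta$ is invariant under scaling of $\zeta$, so we may assume $q(\zeta_1)\ne0$.

*The induction.* Call a distribution $f$ quasiperiodic if $e^{-\zeta\cdot x}f$ is $\mathbb Z^n$-periodic. Let $\mu(f)$ be the mean of $e^{-\zeta\cdot x}f$. Then $\mu(\partial_jf)=\zeta_j\mu(f)$.

Let $w\in\ker B(\zeta)$. We construct smooth quasiperiodic $f_0,\dots,f_{n+1}$ with
$$Bf_i=0,\qquad f_i=0\text{ on }N_{i-1}(\varepsilon_i),\qquad\mu(f_i)\equiv q(\zeta_1)^iw\pmod{\operatorname{im}A(\zeta)}.$$
Take $f_0=e^{\zeta\cdot x}w$. Given $f_i$, property 2 shows that $f_i|_{\Omega_I}\in Z_I$ for $|I|=i$. Choose $u_I$ supported in $\overline{\Omega_I}$ with $Au_I=1_{\Omega_I}q(\partial_1)f_i$ off $\Gamma_I'$. The locally finite sum
$$u=\sum_{|I|=i}\ \sum_{m\in\mathbb Z^n}e^{\zeta\cdot m}u_I(\cdot-m)$$
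is quasiperiodic. By properties 1 and 3, $Au=q(\partial_1)f_i$ on $N_i(\varepsilon_i/4)$.

Choose a smooth $\rho$ supported in $[-\varepsilon_i/8,\varepsilon_i/8]^n$ with $\int\rho\,e^{-\zeta\cdot x}dx=1$. Then
$$f_{i+1}=\rho*(q(\partial_1)f_i-Au)$$
has the three required properties.

Finally $f_{n+1}=0$, because $N_n=\mathbb R^n$. Hence $w\in\operatorname{im}A(\zeta)$. ∎

## 6. Theorem 3: sufficiency

If $A$ has constant rank over $\mathbb C$, then $(A,A^+)$ is $\mathbb C$-exact by (6). Theorem 2(ii) gives sufficiency in (iii).

Now assume (N) and $\Gamma=\emptyset$. Put $B=A^+$ and $A'=B^-$, and let $k'$ be the order of $A'$. The pair $(A',B)$ is $\mathbb C$-exact. By (6), $\operatorname{im}A(\xi)=\operatorname{im}A'(\xi)$ for real $\xi\ne0$.

Place $\overline\Omega$ in a large torus, and extend a given $v\in W^{s+k'}$ to the torus. Let $\dagger$ denote the Moore–Penrose inverse. The multiplier $A(i\xi)^\dagger A'(i\xi)$ is smooth for $\xi\ne0$ and homogeneous of degree $k'-k$. Give it the value $0$ at $\xi=0$. By the Mikhlin theorem, it maps $v$ to some $u\in W^{s+k,p}$, and $Au=A'v$. Hence
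$$A'W^{s+k'}\subset AW^{s+k}\subset Z^s.\tag{7}$$
The first space is closed and has finite codimension in the last. So the middle space is closed.

To prove (K), let $u,Au\in L^p$. The map $v\mapsto[Av]$ from $L^p$ to the finite-dimensional space $Z^{-k}/A'W^{k'-k}$ is continuous. The dense subspace $\mathcal D_\emptyset$ therefore has the same image as $L^p$. So for some $u_0\in\mathcal D_\emptyset$, Theorem 2(ii) and (7) give
$$A(u-u_0)\in A'W^{-\infty}\cap W^0=A'W^{k'}\subset AW^k.$$
Thus $Au\in AW^k$, and the open mapping theorem gives (K). Conversely, (K) implies closed range for $s=0$.

Finally, the transpose of $A:W^{s+k,p}_{\partial\Omega}\to W^{s,p}_{\partial\Omega}$ is $\pm A^\top:W^{-s,p'}_\emptyset\to W^{-s-k,p'}_\emptyset$. Condition (D) for $A$ is condition (N) for $A^\top$. By the closed range theorem, both directions of (ii) follow from (i).

## 7. Theorem 3: necessity

### 7.1. An estimate on half-spaces

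Let $\Omega$ be a bounded $C^1$ domain, let $\Gamma=\emptyset$, and suppose the range is closed. For each $v$ there is $u$ with $Au=Av$ and $\|u\|_{s+k}\le C\|Av\|_s$. Hence, for $v\in C_c^\infty(\mathbb R^n)$ and $\phi\in C_c^\infty(\Omega)$,
$$\Big|\int v\cdot A^\top\phi\Big|=|\langle u,A^\top\phi\rangle|\le C\|Av\|_s\,\|A^\top\phi\|_{W^{-s-k,p'}_{\partial\Omega}}.$$
Fix a unit vector $\nu$ and put $N=|s|+k$. Replacing $v,\phi$ by $\partial_\nu^Nv,\partial_\nu^N\phi$ gives
$$\Big|\int\partial_\nu^{2N}v\cdot A^\top\phi\Big|\le C\|Av\|_{W^{N+s,p}(\Omega)}\|A^\top\phi\|_{W^{N-s-k,p'}(\Omega)}.$$
Both Sobolev orders now lie between $0$ and $2N$.

Let $x_0$ minimize $x\cdot\nu$ on $\overline\Omega$. Then $\lambda(\Omega-x_0)$ converges locally to $\Pi=\{x\cdot\nu>0\}$ as $\lambda\to\infty$. Insert $v(\lambda(x-x_0))$ and $\phi(\lambda(x-x_0))$, divide by $\lambda^{2N+k-n}$, and pass to the limit. For $v\in C_c^\infty(\mathbb R^n)$ and $\phi\in C_c^\infty(\Pi)$ we obtain
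$$\Big|\int\partial_\nu^{2N}v\cdot A^\top\phi\Big|\le C\|Av\|_{W^{2N,p}(\Pi)}\|A^\top\phi\|_{W^{2N,p'}(\Pi)}.\tag{8}$$

**Constant rank over $\mathbb R$** (compare [GR]). Take a real $\chi\in C_c^\infty(\Pi)$, $\chi\neq0$. Insert $v=\chi(x/L)e^{i\xi\cdot x}a$ and $\phi=\chi(x/L)e^{-i\xi\cdot x}b$ in (8). Divide by $L^n$ and let $L\to\infty$. For unit $\xi$ with $\xi\cdot\nu\ge1/2$, this gives
$$|b\cdot A(\xi)a|\le C\,|A(\xi)a|\,|A(\xi)^\top b|.$$
Choosing singular vectors shows that every nonzero singular value of $A(\xi)$ is at least $1/C$. So the rank is constant near $\nu$. Since $\nu$ is arbitrary, $A$ has constant rank $r$ over $\mathbb R$. This is also its maximal rank on $\mathbb C^n$.

**Reduction to a half-line.** Rotate so that $\nu=e_n$, and write $x=(x',t)$. For $\xi\in\mathbb R^{n-1}$ and a real cutoff $\chi$ on $\mathbb R^{n-1}$, insert
$$v=\chi(x'/L)e^{i\xi\cdot x'}w(t),\qquad\phi=\chi(x'/L)e^{-i\xi\cdot x'}g(t)$$
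in (8). Divide by $L^{n-1}$ and let $L\to\infty$. With norms on $(0,\infty)$, we obtain
$$\Big|\int_0^\infty w^{(2N)}\cdot A(i\xi,-\partial_t)^\top g\,dt\Big|\le C\|A(i\xi,\partial_t)w\|_{W^{2N,p}}\|A(i\xi,-\partial_t)^\top g\|_{W^{2N,p'}}.\tag{9}$$
Here $g\in C_c^\infty(0,\infty)$, and $C$ is locally uniform in $\xi$. By truncation, $w$ may be any exponential polynomial that decays at $+\infty$.

### 7.2. Constant complex rank of $A^+$

Suppose the rank of $A^+$ drops at some $\zeta^0\ne0$. Let $R=R_{\zeta^0}$ and let $M$ be the cokernel of $A^\top$ over $R$. The module $\operatorname{im}A^\top\cong\operatorname{coker}(A^+)^\top$ is not free over $R$. So $M$ has projective dimension at least $2$. The Auslander–Buchsbaum formula gives
$$\operatorname{depth}M\le n-2.\tag{10}$$

Since $M$ is not free, $\zeta^0$ is not a complex multiple of a real vector. Take $\nu=-\operatorname{Re}\zeta^0/|\operatorname{Re}\zeta^0|$. In the coordinates above, $\zeta^0=(i\xi_0,\tau_0)$ with $\xi_0\in\mathbb R^{n-1}\setminus0$ and $\operatorname{Re}\tau_0<0$.

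**Step 1: restriction to a plane.** This is a standard argument with filter-regular sequences. Write $\zeta=(i(\xi_0+z),\tau)$ and $\mathfrak p=(z_1,\dots,z_{n-1})\subset R$. Some $r\times r$ minor of $A$ is nonzero at $(i\xi_0,0)$, so it is not in $\mathfrak p$. Hence $M_{\mathfrak p}$ is free.

We choose independent real linear forms $y_1,\dots,y_{n-1}$ in $z$ inductively. Put $M_j=M/(y_1,\dots,y_j)M$, and require that $y_{j+1}$ avoid every nonmaximal associated prime of $M_j$.

This is possible for the following reason. For $j\le n-2$, the module $(M_j)_{\mathfrak p}$ is free over a regular local ring of positive dimension. So $\mathfrak p$ is not associated to $M_j$. No other nonmaximal prime contains $\mathfrak p$. Thus we only have to avoid finitely many proper subspaces of the space of real linear forms.

Let $L_j$ be the largest submodule of finite length in $M_j$. Then $y_{j+1}$ is a nonzerodivisor on $M_j/L_j$. Consequently $L_j/y_{j+1}L_j$ injects into $M_{j+1}$. By Nakayama's lemma, a nonzero $L_j$ has nonzero image in $L_{j+1}$.

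If $L_{n-2}=0$, it follows that $L_0=\dots=L_{n-2}=0$. Then $y_1,\dots,y_{n-1}$ is an $M$-regular sequence, contradicting (10). So some element of $L_{n-2}$ has nonzero image in $M_{n-1}$.

On the plane $y_1=\dots=y_{n-2}=0$ write $z=\sigma\omega$, with $\sigma=y_{n-1}$ and $\omega\in\mathbb R^{n-1}$. Put $A_\sigma(\tau)=A(i(\xi_0+\sigma\omega),\tau)$. Our element is killed by a power of $\sigma$. After clearing denominators, we get polynomial vectors $b,c$ and an integer $m$ with
$$A_\sigma(\tau)^\top b(\sigma,\tau)=\sigma^mc(\sigma,\tau),\qquad[c(0,\cdot)]\ne0\text{ in }M_{n-1}.\tag{11}$$

**Step 2: a decaying solution.** By Krull's intersection theorem, $[c(0,\cdot)]$ is nonzero in $M_{n-1}/(\tau-\tau_0)^hM_{n-1}$ for some $h$. Choose a linear functional on this quotient that does not vanish on it. On polynomial vectors $a(\tau)$, the functional has the form
$$a\mapsto\sum_{j<h}a^{(j)}(\tau_0)\cdot w_j=(a(\partial_t)\cdot w)(0),\qquad w(t)=e^{\tau_0t}\sum_{j<h}t^jw_j.$$
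It vanishes on the image of $A_0(\tau)^\top$. So all derivatives of $A_0(\partial_t)w$ vanish at $0$, and $A_0(\partial_t)w=0$.

Also $c(0,\partial_t)\cdot w\not\equiv0$. Since $\tau_0\ne0$, its derivative of order $2N$ is not identically zero either. Choose a scalar $\rho\in C_c^\infty(0,\infty)$ with
$$\int\rho\;c(0,\partial_t)\cdot w^{(2N)}\,dt\ne0.$$

**Step 3: the contradiction.** For real $\sigma\ne0$, apply (9) with $\xi=\xi_0+\sigma\omega$ and $g=\sigma^{-m}b(\sigma,-\partial_t)\rho$. By (11),
$$A_\sigma(-\partial_t)^\top g=c(\sigma,-\partial_t)\rho.$$
As $\sigma\to0$, the left side of (9) has a nonzero limit. The right side is $O(|\sigma|)$, because $A_0(\partial_t)w=0$. This contradiction proves (N), and completes parts (i) and (ii).

### 7.3. Mixed boundary conditions

Assume the range is closed on the unit ball $\Omega$ for each $\Gamma$ listed in (iii). By (i) and (ii), both (N) and (D) hold. Suppose the rank of $A$ drops below its real rank $r$ at some $\zeta^0\ne0$.

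Over $R_{\zeta^0}$ the images of $A$ and $A^\top$ are free, so their kernels are direct summands. Hence $A$ is equivalent over $R_{\zeta^0}$ to $F\oplus0$, where $F$ is an $r\times r$ matrix and $\det F$ is a nonzero nonunit. It follows that some irreducible $P\in S$ divides all $r\times r$ minors of $A$. As a factor of a nonzero homogeneous polynomial, $P$ is homogeneous. It has no nonzero real zeros, so it is elliptic.

Take the Smith normal form over the discrete valuation ring $S_{(P)}$:
$$XAY=\operatorname{diag}(P^{m_1},\dots,P^{m_r})\oplus0,\qquad m:=m_1\ge1.$$
Let $a$ be the first column of $Y$, and let $b,c$ be the first rows of $X,Y^{-1}$. After clearing denominators these are polynomial, and
$$bA=P^mc,\qquad Aa\equiv0\pmod P,\qquad ca\not\equiv0\pmod P.$$
Choose $\zeta\ne0$ with $P(\zeta)=0$ and $c(\zeta)a(\zeta)\ne0$. Put $a_0=a(\zeta)$, so that $A(\zeta)a_0=0$. Ellipticity gives $\gamma:=|\operatorname{Re}\zeta|>0$.

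We finish with Hadamard's instability argument for the elliptic Cauchy problem. Let $\ell(x)=\operatorname{Re}\zeta\cdot x$ and $\Gamma=\partial\Omega\cap\{\ell\le0\}$. Choose a smooth $\chi$ equal to $0$ for $\ell\le\gamma/8$ and to $1$ for $\ell\ge\gamma/4$. For $t\ge1$ put
$$v_t=\chi\,e^{t\zeta\cdot x}a_0\in\mathcal D_\Gamma.$$
Then $Av_t$ is supported in $\{\ell\le\gamma/4\}$. Closed range gives $u_t\in W^{s+k}$ with
$$Au_t=Av_t,\qquad\|u_t\|_{s+k}\le Ct^Ce^{\gamma t/4}.$$

The distribution $c(\partial)(v_t-u_t)$ is annihilated by the elliptic operator $P(\partial)^m$ on the connected open set $\mathbb R^n\setminus\Gamma'$. So it is analytic there. It vanishes outside $\overline\Omega$, and hence it vanishes identically.

Test it against $\rho\,e^{-t\zeta\cdot x}$, where $\rho\in C_c^\infty(\Omega\cap\{\ell>\gamma/2\})$ has integral $1$. This yields
$$|c(t\zeta)a_0|=|\langle c(\partial)u_t,\ \rho\,e^{-t\zeta\cdot x}\rangle|\le Ct^Ce^{-\gamma t/4}.$$
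But $c(t\zeta)a_0$ is a nonzero polynomial in $t$, which is a contradiction. So $A$ has constant rank over $\mathbb C$. ∎
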